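# A proof of shock wave chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the detonation model of Kasimov, Faria and Rosales,
$$u_t+\tfrac12\left(u^2-uu_s\right)_x=f(x,u_s),\qquad x<0,\quad u_s=u(0,t),$$
has chaotic shock waves. The source is their original Gaussian, with shock-state sensitivity $\alpha$ and width parameter $\beta$, and the far field is the Chapman–Jouguet state. When $\beta$ is large and $\alpha$ is a large multiple of $\beta^{3/4}$, every binary sequence is spelled out by the shock strength of a global solution with no internal shocks. The topological entropy is at least $(\ln 2)/(7\alpha^{2/3})$. The proof is analytical and uses no numerical simulation.

---

A shock driven by chemical energy release seldom travels at constant speed. In simulations of the reactive Euler equations, the speed of a planar detonation oscillates, doubles its period, and finally becomes irregular as the activation energy grows [1,2]. The search for the essential mechanism has relied on simpler systems, notably the analogs of Fickett [3] and Majda [4] and the weakly nonlinear model of Rosales and Majda [5]. Radulescu and Tang [6] found the same route to chaos in a two-step version of Fickett's analog.

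Kasimov, Faria and Rosales [7] reduced the phenomenon to one scalar equation. For $\beta=0.1$ they computed a period-doubling cascade and an apparently chaotic attractor near $\alpha=5$. A later study [8] derived the dispersion relation, bounded the unstable spectrum, and extended the computations with a renormalized source. As far as we know, the published evidence for chaos in this equation, and in relatives such as [9], is numerical.

In this Letter we prove that the equation of [7] is chaotic throughout an unbounded open region of its parameter plane. In dimensionless form the equation is
$$u_t+\tfrac12\left(u^2-uu_s\right)_x=a\exp\left[-\frac{(x+u_s^{-\alpha})^2}{4\beta}\right],\qquad x<0,\tag{1}$$
where $a=1/[4\sqrt{4\pi\beta}\,(1+\operatorname{erf}\varepsilon)]$ and $\varepsilon=1/(2\sqrt\beta)$. Its steady Chapman–Jouguet wave is
$$u_0(x)=\frac12\left[1+\sqrt{\frac{1+\operatorname{erf}(\varepsilon(x+1))}{1+\operatorname{erf}\varepsilon}}\,\right].$$
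This wave has shock strength $1$ and far-field value $1/2$. We call a maximal time interval on which $u_s>1$ a *flight*, and one on which $u_s\le1$ a *dip*.

**Theorem.** *There are constants $C_*$ and $\gamma_0>C_*^3$ with the following property. For each $\gamma_1>\gamma_0$ there are $\beta_0$ and $C$ such that, whenever*
$$\beta\ge\beta_0,\qquad \gamma_0\le\alpha\beta^{-3/4}\le\gamma_1,$$
*every sequence $\omega\in\{0,1\}^{\mathbb N}$ is realized by a solution of (1) in the following sense.*

*(a) The solution is $C^1$ on $x\le0$, $t\ge0$. It satisfies $u_x\ge0$, $u(-\infty,t)=1/2$ and $|u-u_0|\le C\beta^{-1/2}$.*

*(b) The zeros of $u_s-1$ are simple. Each flight is either short, of length at most $C_*\beta^{1/2}$, or long, of length between $\alpha^{2/3}/C_*$ and $7\alpha^{2/3}$. Exactly $\omega_n$ short flights occur between the $n$th and the $(n+1)$st long flight.*

*Moreover, the closure of these orbits under locally uniform convergence is compact and forward invariant. On it, (1) defines a continuous semiflow with topological entropy at least $(\ln2)/(7\alpha^{2/3})$.*

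The idea is that $u_s$ behaves like a ball bouncing on the floor $u_s=1$. During a dip the peak of the source retreats from the shock, more heat is released behind it, and the ball is kicked upward. The kick grows without bound as the landing speed approaches a critical value. Since the tail of the wave is sonic, a kick decays only algebraically, and a very strong kick is followed by a gentle landing. The ball can therefore return to the critical speed in two ways: directly, or after one extra short bounce.

Several ingredients have precedents. The travel-time representation comes from the stability analysis in [8], and Clavin and He [10] reduced overdriven detonations to an integral equation. Galloping was modeled as a series of imposed pulses and slow decays in [11]. The Airy solution used below is the classical one for passage through a fold [12], and trajectories near such thresholds (canards) produce horseshoes in other systems [13]. Our final step is a shooting argument in the spirit of [14,15].

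We first rescale. Let $k=1/\sqrt\pi$ and $1+G=\sqrt{1+\operatorname{erf}\varepsilon}$. Measure $x$ in units of $2\sqrt\beta$ and $t$ in units of $4\sqrt\beta(1+G)$, and write $u=(1+w)/[2(1+G)]$. Then $u_s=(1+z)/(1+G)$, and (1) becomes
$$w_t+(w-z)w_x=f(x+\ell),\qquad w(0,t)=1+2z(t),\qquad f(x)=ke^{-x^2},\tag{2}$$
$$\ell=\varepsilon\left(\frac{1+z}{1+G}\right)^{-\alpha}.\tag{3}$$
Put $c(x)=\sqrt{1+\operatorname{erf}x}$, so that $cc'=f$. The steady wave is $w=G+c(x+\varepsilon)$, with $z=G$ and $\ell=\varepsilon$. We replace $\alpha,\beta$ by
$$\delta=(2k)^{1/3}\alpha^{-2/3},\qquad \Theta=\frac G\delta=\tfrac14\left(2k\alpha\beta^{-3/4}\right)^{2/3}(1+o(1)).\tag{4}$$
Thus $\Theta$ ranges over a fixed compact set of large numbers while $\delta\to0$. The symbol $o(1)$ refers to this limit. It is uniform in time, in $\Theta$, and over all solutions considered. An *absolute* constant depends on neither $\Theta$ nor $\delta$.

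The characteristics of (2) obey $\dot x=w-z$ and $\dot w=f(x+\ell)$. They leave the domain at $x=0$ as long as $z>-1$. By a Lipschitz solution we mean a bounded Lipschitz function satisfying these equations. Tracing back from a common point the characteristics of two solutions gives
$$\|w-\tilde w\|_\infty(t)\le\|w-\tilde w\|_\infty(0)+C\int_0^t\|w-\tilde w\|_\infty\,dt',$$
which yields uniqueness and continuous dependence.

For existence, extend a $C^1$ datum to $x>0$ and solve by characteristics with $z$ given. The same estimate makes $z\mapsto(w(0,\cdot)-1)/2$ a contraction for short times. The resulting $C^1$ solution continues while $w$ and $w_x$ are bounded and $z$ stays away from $-1$. The same reasoning applies when (3) is replaced by a prescribed piecewise continuous $\ell(t)$.

Next we describe how the shock responds to $\ell$. Let $r(t)$ solve $r'=c(-r)$ with $r(0)=0$, and set
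$$S=r'=\sqrt{\operatorname{erfc}r},\qquad \varphi=-S'=ke^{-r^2},\qquad\psi=-\varphi'=2rS\varphi .$$
These functions of $t\ge0$ satisfy $\int\varphi=1$ and $\int\psi=k$. The response kernel $\kappa$ is the solution of
$$2\kappa=\psi/k+\varphi*\kappa.\tag{5}$$
It is smooth and positive for $t>0$, and $\kappa=t-\frac54kt^2+O(t^3)$ near $0$.

**Lemma 1.** *(i) $\kappa'\ge-0.46$. (ii) $t\kappa'<\kappa$ for $t>0$. (iii) $\kappa=O(t^{-2})$ and $t\kappa'/\kappa\to-2$ as $t\to\infty$.*

*Proof.* Differentiation gives
$$2\kappa'=\psi'/k+\varphi*\kappa',\qquad\varphi*\kappa'=k\kappa-\psi*\kappa,\tag{6}$$
$$\psi'=2\varphi\left[(1-2r^2)S^2-r\varphi\right],\qquad \frac{t\psi'}{\psi}=\frac{tS}{r}(1-2r^2)-\frac{t\varphi}{S}.\tag{7}$$

(i) Since $\int\varphi=1$, (6) shows that $\kappa'$ is bounded and $\inf\kappa'\ge\inf\psi'/k$. If $2r^2\le1$, then $\psi'\ge-2r\varphi^2\ge-k^2e^{-1/2}$. Otherwise the standard inequality $\operatorname{erfc}r\le\varphi/r$ gives
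$$\psi'\ge-2\sqrt2\,k^2(3r^2-1)e^{-2r^2}\ge-3\sqrt2\,k^2e^{-5/3}.$$
Both bounds exceed $-0.46k$.

(ii) The function $g=\kappa/t$ decreases initially. Suppose $g'$ first vanishes at $t$, so that $\kappa'(t)=g(t)$. Then $\kappa(p)\ge p\,g(t)$ for $p\le t$, and
$$\varphi*\kappa'\le g\left[kt-\int_0^t\psi(t-p)\,p\,dp\right]=g\,(1-S).$$
By (6) and (5), $\psi'/k\ge(1+S)g\ge(1+S)\psi/(2kt)$. Hence $t\psi'/\psi\ge(1+S)/2$.

By (7) this is impossible if $2r^2\ge1$. If $2r^2<1$, we have $tS\le r$ and $t\varphi/S>kt/2\ge(1-S)/2$, and (7) again gives a contradiction.

(iii) We have $\varphi\sim rS^2$, and l'Hôpital's rule gives $t\sim1/(rS)$. Therefore $t\psi/\varphi\to2$ and $t\psi'/\psi\to-3$. In particular $\varphi=O(t^{-2})$, and $\varphi$ is regularly varying with index $-2$.

We use a standard renewal argument (cf. [16]). If $F$ is continuous, $F/\varphi\to A$, and $2U=F+\varphi*U$, then
$$\int U=\int F,\qquad U/\varphi\to A+\int F.\tag{8}$$
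The first identity follows from the Neumann series in $L^1$. For the second, split the convolution at $t/2$. This gives
$$2|U(t)|/\varphi(t)\le C+(1+\eta(t))\sup_{[0,t]}|U|/\varphi,\qquad\eta(t)\to0,$$
so $U/\varphi$ is bounded. Dominated convergence then gives $2\limsup U/\varphi\le A+\int U+\limsup U/\varphi$, and the reverse inequality for $\liminf$. The same splitting shows that $U_i/\varphi\to A_i$ implies $(U_1*U_2)/\varphi\to A_1\int U_2+A_2\int U_1$.

Applied to (5), (8) gives $\int\kappa=1$ and $\kappa/\varphi\to1$. The function $U=t\kappa'$ satisfies the same equation with $F=t\psi'/k+(\varphi-t\psi)*\kappa$. For this $F$ we have $A=-1$ and $\int F=-1$. Hence $t\kappa'/\varphi\to-2$. ∎

It follows that $\kappa'(\lambda t)/\kappa'(t)\to\lambda^{-3}$ as $t\to\infty$, locally uniformly in $\lambda>0$.

The next lemma shows that $\kappa$ governs the nonlinear equation uniformly in time, despite the sonic far field. Convolutions with $\ell$ and $z$ extend over the whole past.

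**Lemma 2.** *Fix $M$. Let $w$ solve (2) for $t\le T$, and let it coincide with the steady wave for all sufficiently negative $t$. Suppose that $0\le\ell\le M\delta^{1/2}$ and $\int_{t-1}^t\ell\le M\delta$ for $t\le T$. Then, for small $\delta$, we have $|w-c|\le C\delta$, $0\le w_x\le C$, and*
$$z=k\kappa*\ell+o(\delta),\qquad z'=k\kappa'*\ell-\tfrac k2\ell^2+o(\delta).\tag{9}$$
*The constants depend only on $M$.*

*Proof.* Put $v=w-c$, $q=w_x$ and $F=f(x+\ell)-f(x)$. Along characteristics, $\dot x=c+v-z$ and
$$\dot v=-c'(v-z)+F,\qquad \dot q=-q^2+f'(x+\ell),\tag{10}$$
$$\dot v_x=-(q+c')v_x+F_x-c''(v-z).\tag{11}$$
Since $c'\asymp(1+|x|)^{1/2}e^{-x^2/2}$ for $x\le0$, we have
$$|F(x)|\le C\ell\,c'(\tilde x),\qquad c(x)|F_x(x)|\le C\ell f(\tilde x)\qquad(x,\tilde x\le0,\ |x-\tilde x|\le3).\tag{12}$$

*Amplitude.* As long as $|v|\le1$, characteristics have speed at most $3$. By (12), the integral of $|F|$ along a characteristic over a unit time interval is at most $C\delta$ times that of $c'$. Summing over unit intervals gives
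$$\int^t|F(t')|\exp\Big(-\int_{t'}^tc'\Big)dt'\le C\delta .$$
The rest of the solution of the first equation in (10) is a convex combination of values of $z$ and a steady value of $v$, which is $O(\delta)$. Because $z=v(0,t)/2$, we obtain $\sup|v|\le\frac12\sup|v|+C\delta$. Thus $|v|\le1$ never fails, and $|v|+|z|\le\Lambda\delta$ for some constant $\Lambda$.

*Slope.* Equation (10) bounds $q$ from above. Suppose that $q\ge c'/2$ on $[-1,0]$ up to some time. Then $q\ge0$ everywhere up to that time, since $f'(x+\ell)\ge0$ for $x\le-1$. As $\dot x\le c+\Lambda\delta$, (11) gives
$$\frac d{dt}\big[(c+\Lambda\delta)|v_x|\big]\le(c+\Lambda\delta)\big(|F_x|+\Lambda\delta|c''|\big).\tag{13}$$

Where $c\le2\Lambda\delta$, the bracket on the left is $O(\delta)$, because $q$ is bounded. Where $c\ge2\Lambda\delta$, we have $\dot x\ge c/2$. A backward characteristic therefore leaves this second region in finite time. By (12), the integral of the right side of (13) over its stay there is at most
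$$C\delta\Big(1+\int_{-\infty}^0(c'+|c''|)\,dx\Big).$$
Hence $|v_x|\le C\delta/c$ everywhere. This improves the assumption on $[-1,0]$, which therefore never fails.

*Response.* Both $v$ and $N=(cv)_x$ are now $O(\delta)$ everywhere. On bounded sets of $x$, (10) and (11) give
$$\dot v=-c'v+c'z+f'\ell+O(\ell^2),\qquad \dot N=-c'N+f'z+(cf')'\ell+O(\delta^2+\ell^2).$$
Fix $L$, and follow the characteristic that reaches the shock at time $t$. For $p\le L$ its position at time $t-p$ is $-r(p)+O(\delta)$, and the integrating factor is $S(p)+O(\delta)$.

Integrate both equations over $0\le p\le L$. The neglected terms are $O_L(\delta^{3/2})$. The values at $p=L$ contribute $O(\delta S(L))$. Extending the integrals to $p=\infty$ costs $O(\delta/L)$. Since $L$ is arbitrary,
$$2z=\varphi*z+\psi*\ell+o(\delta),\qquad N(0,t)=\psi*z-\psi'*\ell+o(\delta).$$
The first relation, with (5) and $\int\varphi=1$, gives the first formula in (9). At $x=0$, (2) reads
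$$2z'=f(\ell)-(1+z)(k+v_x)=-k\ell^2+kz-N(0,t)+O(\delta^2).$$
Substituting and using (6) gives the second formula. ∎

We now choose the initial data. Solve (2) up to $t=1$, starting from the steady wave, with the prescribed function
$$\ell=\varepsilon\ \ (t\le-1/\delta),\qquad\ell=0\ \ (-1/\delta<t<0),\qquad\ell=\delta s/k\ \ (0\le t<1).$$
Here $s$ is a shooting parameter in a compact interval that depends only on $\Theta$. We take $w(\cdot,1)$ as the initial datum for (2)–(3), so that (1) holds exactly for $t\ge1$. Define
$$Z=z/\delta,\qquad y=\ell\sqrt{k/(2\delta)},\qquad d\mu=(k\ell/\delta)\,dt.$$
We call $\mu$ the *mass*. Flights are the intervals on which $Z>\Theta$.

Fix $J>2$ and $d>0$, independent of $\delta$. A solution is *admissible* up to a given time if, until then,

- each dip has mass at most $J$ and satisfies $y\le J$;
- each flight has mass at most $\delta^{1/4}$;
- each completed flight has lasted at least $d$.

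Lemma 2 applies to admissible solutions, so they can be continued. Let
$$H(t)=\int\kappa(t-t')\,d\mu(t'),$$
where only the pulse $[0,1]$ and the dips up to time $t$ are counted. The remaining mass contributes $o(1)$, because $\kappa$ and $\kappa'$ are $O(t^{-2})$. Thus for $t\ge1$,
$$Z=H+o(1),\qquad Z'=H'-y^2+o(1).\tag{14}$$
The *landing speed* of a dip is the value $V$ of $-H'$ at its start.

During a dip, $y$ will be governed by the Riccati problem
$$\frac{dy}{d\mu}=y^2+V-\mu,\qquad y(0)=0.\tag{15}$$
The substitution $y=-\chi'/\chi$ turns it into Airy's equation $\chi''=(\mu-V)\chi$. Let $-V_c$ be the largest zero of $\mathrm{Ai}'$, so that $V_c=1.0187\ldots$ [17].

For $V=V_c$ the solution is $-(\mathrm{Ai}'/\mathrm{Ai})(\mu-V_c)$, which is positive for all $\mu>0$. By comparison, the solution for $V>V_c$ stays positive as long as it exists.

For $0<V<V_c$ the solution lies below the critical one, so it cannot blow up while positive. Also $\chi$ has a nonzero $\mathrm{Bi}$ component, so $-\chi'/\chi$ is eventually negative. Hence $y$ returns to zero at a first value $\mu=R(V)$. Since $y>V\mu-\mu^2/2$, we have $R>2V$, and the zero is simple. The function $R$ is continuous and increasing, and $R\to\infty$ as $V\uparrow V_c$.

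For $V=1/2$, as long as $y\le0.15$ we have $y\le0.5225\mu-\mu^2/2<0.15$. Therefore
$$R(1/2)\le1.045.\tag{16}$$

**Lemma 3.** *Let an admissible solution begin a dip with landing speed $V\in[1/2,1.1]$. Follow the dip until it ends, or its mass $\mu$ reaches $J$, or $y$ reaches $J$. This takes time $o(1)$, each of the three stops is transversal, and $y(\mu)$ stays within $o(1)$ of the solution of (15).*

*Proof.* By (3) and (4),
$$\frac{dy}{d\mu}=-\frac{Z'}{1+z},\qquad dt=\sqrt{\frac{\delta}{2k}}\;\frac{d\mu}{y}.$$
The dip starts and ends at $y=y_0:=\varepsilon\sqrt{k/(2\delta)}\asymp\delta^{1/2}$. During its first $\delta^{1/4}$ units of time we have $H'=-V+\mu+o(1)$, since $\kappa'$ is continuous, $\kappa'(0)=1$, and $\kappa'=O(t^{-2})$. By (14), $y$ then satisfies the differential equation in (15) up to an error $o(1)$.

It follows that $y\ge y_0+\mu/10$ for $\mu\le3V/2$. It also follows that $dy/d\mu\le-1/8$ whenever $\mu\ge3V/2$ and $y\le1/4$. So the end of the dip is transversal, and $\int d\mu/y=O(\ln(1/\delta))$. The elapsed time is thus $O(\delta^{1/2}\ln(1/\delta))$, which is less than $\delta^{1/4}$.

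At $y=J$ we have $dy/d\mu\ge J^2-J>0$, and $\mu$ is always strictly increasing. Closeness to (15) follows from Gronwall's inequality. ∎

If $V$ is bounded away from $V_c$ from below and $R(V)+1\le J$, the dip therefore ends with mass $R(V)+o(1)$. The stop $y=J$ does not intervene, since $y^2=\mu-V<J$ at the maximum of the solution of (15).

Lemma 3 also provides the stretching we need. We say that a continuous function of $s$ *sweeps* an interval if its range is exactly that interval. A continuous function that takes both end values of an interval sweeps it on some closed subinterval of its domain. Take $R(0.99)<I_a<I_b$ and $J=I_b+1$.

**Corollary.** *Suppose that, on a closed interval of $s$, a dip starts at a continuously varying time and its landing speed sweeps $[0.99,1.1]$. Then on some closed subinterval the dip ends, at a continuously varying time, and its mass sweeps $[I_a,I_b]$.*

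*Proof.* Assign to $s$ the mass of the dip if it ends before the other two stops, and the value $J$ otherwise. This function is continuous by transversality. It equals $R(0.99)+o(1)$ where $V=0.99$. It equals $J$ where $V=1.1$, because $1.1>V_c$. ∎

Flights are simpler. If a dip ends at time $\tau$, let $H_\tau$ denote $H$ computed from the mass before $\tau$.

**Lemma 4.** *Suppose $H_\tau(\hat t)=\Theta$ for some $\hat t\ge\tau+2d$. Suppose also, with bounds and neighborhoods independent of $\delta$ and of the solution, that $\hat t-\tau$ is bounded, $H_\tau'$ has a positive lower bound near $\tau$, $H_\tau'$ has a negative upper bound near $\hat t$, and $H_\tau-\Theta$ has a positive lower bound in between. Then the flight ends transversally at time $\hat t+o(1)$, and the solution remains admissible.*

*Proof.* In a flight $y\le y_0$. While the solution is admissible, (14) therefore gives $Z-H_\tau=o(1)$ in $C^1$. By (3),
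$$d\mu/dt\le C\exp\big[-\delta^{-1/2}(Z-\Theta)/C\big].$$
Near the two ends $|Z'|$ is bounded below, and in between $Z-\Theta$ is bounded below. The mass of the flight is thus $O(\delta^{1/2})$, and the limit $\delta^{1/4}$ is never reached. ∎

The same proof covers the first flight, provided $H(1)-\Theta$ has a positive lower bound.

We can now fix the constants. By Lemma 1, for $0<V<V_c$ the function $R(V)\kappa(t)-Vt$ has exactly one positive zero $\theta(V)$, and is positive before it. Its slope at that zero is $-W(V)$, where
$$W(V)=V-R(V)\kappa'(\theta)=V\left(1-\frac{\theta\kappa'(\theta)}{\kappa(\theta)}\right)>0.$$
This will be the landing speed after a short flight. By (16) and Lemma 1(i),
$$W(1/2)\le0.5+1.045\cdot0.46<0.99 .$$
As $V\uparrow V_c$ we have $\theta\to\infty$, so $W\to3V_c$ by Lemma 1(iii). We make the following choices, in order.

1. Choose $V_*\in(1/2,V_c)$ with $W(V_*)>1.1$, and put $R_*=R(V_*)+1$. Let $D=1+\max\theta$ and $d=\frac13\min(1,\min\theta)$, with the extrema taken over $[1/2,V_*]$.
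2. Choose $T_*\ge1$ such that, for $t\ge T_*$ and $1\le\lambda\le1.01$,
$$\tfrac32\le-t\kappa'(t)/\kappa(t)\le\tfrac52,\qquad\kappa'(\lambda t)/\kappa'(t)\ge0.95.\tag{17}$$
3. Choose $I_a>R(0.99)$ with $I_a\kappa(t)\ge(R_*+3)t$ on $[0,T_*]$.
4. Put $\rho=1/200$. Take $\Theta$ large compared with these absolute constants and with $1/b$, where $b$ is given by Lemma 5 below.
5. Choose $I_b>I_a$ with $I_b\kappa\ge2\Theta$ on $[T_*,6\Theta]$. Finally, take $\delta$ small.

Our solutions will alternate between *clusters*, each lasting at most $D$, and long flights, each lasting at least $T_*$. Cluster $0$ is the initial pulse. Cluster $n\ge1$ is a single dip if $\omega_n=0$, and two dips separated by a short flight if $\omega_n=1$.

Let $t_n$ be the start of cluster $n$, and put $T_n=t_{n+1}-t_n$ and $V_n=-H'(t_n)$. Let $g_n$ be the contribution of cluster $n$ to $H$, and put $h_n=g_0+\dots+g_{n-1}$. For $n\ge1$ we have $h_n(t_n)=\Theta+o(1)$. By (17), $g_m$ decreases for $t\ge t_{m+1}$, and
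$$\tfrac32g_m(t)\le(t-t_m)\,|g_m'(t)|\qquad(t\ge t_{m+1}).\tag{18}$$
If the long flight after cluster $m$ has length $L$, (17) also gives
$$V_{m+1}\le\tfrac52(\Theta+o(1))/L.\tag{19}$$
Consequently $V_{m+1}\ge1/2$ implies $T_m\le6\Theta$, and $V_1\le1.1$ implies $T_0>\Theta$.

Because the memory is long, we must rule out a gradual shrinking of the long flights.

**Lemma 5.** *There is an absolute constant $b\in(0,1)$ with the following property. If $1/2\le V_j\le1.1$ for $1\le j\le n+1$, and $T_j\ge\rho T_{j-1}$ for $1\le j\le n$, then $T_n\ge b\Theta$.*

*Proof.* Integrating (18) gives
$$g_m(t')\le g_m(t)\left(\frac{t-t_m}{t'-t_m}\right)^{3/2}\qquad(t'\ge t\ge t_{m+1}).$$
We have $g_m(t_{m+1})\le2\Theta$ and $T_m\le6\Theta$. So for $j\ge1$, the clusters with $t_j-t_m>1000\Theta$ contribute to $h_j(t_j)$ at most
$$2\Theta\sqrt{6\Theta}\sum_m T_m(t_j-t_m)^{-3/2}\le4\Theta\sqrt{6/994}<\Theta/3 .$$
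The other clusters contribute at least $\Theta/2$. Their decay gives
$$h_j(t_j)-h_j(t_j+p)\ge\frac\Theta2\left[1-\Big(1+\frac p{1000\Theta}\Big)^{-3/2}\right]\ge\frac p{2000}\qquad(0\le p\le\Theta).$$

Put $a_m=t_{n+1}-t_m$ and $\sigma_m=|g_m'(t_{n+1})|$, so that $\sum\sigma_m=V_{n+1}\le1.1$. Suppose $j\le n$ and $a_j\le\Theta$. Then $j\ge1$, since $a_0\ge T_0>\Theta$. As $H(t_{n+1})=\Theta+o(1)$, the decay of $h_j$ must be made up by later clusters:
$$\sum_{m=j}^ng_m(t_{n+1})\ge a_j/3000 .$$
By (18), it follows that
$$\sum_{m=j}^n\frac{a_m}{a_j}\,\sigma_m\ge\frac1{2000}.\tag{20}$$

Sum (20) over any set of such indices $j$ for which successive values $a_j$ differ by a factor of at least $2$. Each $\sigma_m$ receives total weight at most $2$. So the set has at most $4400$ elements.

On the other hand, $a_{j-1}=a_j+T_{j-1}\le(1+1/\rho)a_j$. Start from $a_n=T_n$ and repeatedly pass to the first $a_j$ that is at least twice the current one. This is possible while the current value is at most $\Theta/2$, and each step multiplies it by at most $2+2/\rho$. Hence $T_n\ge\frac12(2+2/\rho)^{-4400}\,\Theta$. ∎

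*Proof of the Theorem.* Fix $\omega$. We construct nested closed intervals $\Sigma_n$ of the parameter $s$ such that, on $\Sigma_n$:

- the solution is admissible up to $t_n$ and realizes $\omega_1,\dots,\omega_{n-1}$;
- $V_j\in[1/2,1.1]$ for $1\le j\le n$, and $V_n$ sweeps this interval;
- $T_j\ge b\Theta$ for $0\le j<n$, and $T_j\ge\rho T_{j-1}$ for $1\le j<n$.

All crossings of $Z=\Theta$ will be transversal. Crossing times, masses and landing speeds are therefore continuous in $s$.

*The first flight.* Here $H(t)=s\int_0^1\kappa(t-t')\,dt'$. Let $s$ range from the value for which $H(\Theta)=\Theta$ to the value for which $H(7\Theta)=\Theta$. For large $\Theta$, $H\ge2\Theta$ on $[1,T_*+1]$, and $H$ decreases afterwards. So Lemma 4 applies. By (18), $V_1\ge3/2-o(1)$ at the first endpoint. By (19), $V_1<1/2$ at the second. This gives $\Sigma_1$.

*The next cluster.* Suppose $\Sigma_n$ has been constructed. At time $t_n$, all earlier clusters are at least $T_{n-1}-D\ge b\Theta-D$ in the past. By (17),
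$$-h_n'(t)\ge0.95\,V_n\qquad(t_n\le t\le t_n+\rho T_{n-1}).\tag{21}$$
By Lemma 1(iii), $h_n'$ is also as close to $-V_n$ as we wish on $[t_n,t_n+D+T_*]$, once $\Theta$ is large.

If $\omega_n=0$, restrict $s$ so that $V_n$ sweeps $[0.99,1.1]$, and apply the Corollary.

If $\omega_n=1$, restrict $s$ so that $V_n$ sweeps $[1/2,V_*]$. By Lemma 3, the first dip ends at $\tau=t_n+o(1)$ with mass $R(V_n)+o(1)$. Then $H_\tau(t_n+t)-\Theta$ is as $C^1$-close as we wish to $R(V_n)\kappa(t)-V_nt$ for $\tau-t_n\le t\le D$. These limit functions form a compact family with simple zeros, so Lemma 4 applies. A short flight follows, and its landing speed is close to $W(V_n)$. That speed is below $0.99$ where $V_n=1/2$, and above $1.1$ where $V_n=V_*$. Restrict $s$ so that it sweeps $[0.99,1.1]$, and apply the Corollary to the second dip.

In both cases the cluster ends at a time $\tau\le t_n+D$, and the mass $I$ of its last dip sweeps $[I_a,I_b]$.

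*The next long flight.* On $[\tau,\tau+T_*]$, everything before the last dip contributes at least $-(R_*+2)$ to $H_\tau'$. By the choice of $I_a$,
$$H_\tau'(\tau)\ge1-o(1),\qquad H_\tau(t)\ge\Theta+(t-\tau)-o(1)\quad(\tau\le t\le\tau+T_*).$$
After $\tau+T_*$ every contribution to $H_\tau$ decreases. The last dip keeps $H_\tau'$ away from zero on bounded intervals. Also $H_\tau\to0$ uniformly as $t-\tau\to\infty$, since the mass per unit time is bounded. Lemma 4 therefore gives a flight of length at least $T_*$, ending at a time $t_{n+1}$.

Suppose that $T_n\le\rho T_{n-1}$. By (21),
$$g_n(t_{n+1})=\Theta-h_n(t_{n+1})+o(1)\ge0.95\,V_nT_n-o(1).$$
Together with (18) and (21), this gives
$$V_{n+1}=|h_n'(t_{n+1})|+|g_n'(t_{n+1})|\ge0.95\left(1+\tfrac32\right)V_n-o(1)>1.1.\tag{22}$$

This case occurs where $I=I_a$. There $g_n\le(I_a+R_*)\sup\kappa$, an absolute constant. Meanwhile, by (21), $h_n$ decreases at a rate of at least $0.475$ for a time $\rho T_{n-1}\ge\rho b\Theta$. For large $\Theta$ the flight must end within that time.

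Where $I=I_b$, the flight lasts at least $6\Theta-o(1)$, so $V_{n+1}<1/2$ by (19).

Hence there is a closed subinterval $\Sigma_{n+1}$ on which $V_{n+1}$ sweeps $[1/2,1.1]$. On it, (22) forces $T_n>\rho T_{n-1}$, and Lemma 5 gives $T_n\ge b\Theta$. This completes the induction.

*The solutions.* Take $s\in\bigcap_n\Sigma_n$. Since $b\Theta\le T_n\le6\Theta$, the solution is global. Shift the origin of time to $t=1$ and return to the original units. The bounds in (a) follow from Lemma 2. The far-field value is preserved, because characteristics have bounded speed and the source vanishes at $-\infty$. By (4), a scaled time $6\Theta$ corresponds to
$$24\sqrt\beta\,(1+G)\,\Theta=6(2k)^{2/3}\alpha^{2/3}(1+o(1))<7\alpha^{2/3}.\tag{23}$$
Short flights last at most $D$ in scaled time, and long ones at least $b\Theta-D$. This proves (b).

*The entropy.* By Lemma 2 and (2), the solutions are uniformly bounded and uniformly Lipschitz in $x$ and $t$. The closure $\mathcal X$ of their orbits is therefore compact. Locally uniform limits of these solutions are Lipschitz solutions, and these are unique. So $\mathcal X$ is forward invariant and the semiflow on it is continuous.

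By the proof of Lemma 4, there is $\eta>0$ such that $Z\le\Theta+\eta$ only within time $d/4$ of a dip. Suppose two of our solutions satisfy $|Z-\tilde Z|<\eta$ up to the scaled time $6\Theta(n+2)$. Dips last $o(1)$ and are at least $d$ apart. The dips of the two solutions therefore correspond one to one, in order, and corresponding flights differ in length by at most $d$. A short flight cannot correspond to a long one, so the first $n$ symbols agree.

The map $w\mapsto w(0)$ is uniformly continuous on $\mathcal X$. We thus obtain $2^n$ orbits that are separated, by an amount independent of $n$, within time $6\Theta(n+2)$. The entropy per unit of scaled time is at least $(\ln2)/(6\Theta)$, and (23) gives the stated bound. ∎

By the variational principle [18], the time-one map on $\mathcal X$ also has an ergodic invariant probability measure of positive entropy. The chaos is already visible in the shock strength alone, and it occurs within $O(\beta^{-1/2})$ of the steady wave.

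The theorem does not reach the values $\beta=0.1$, $\alpha\approx5$ simulated in [7], and its constants are far from sharp. We have not shown that the chaotic set is attracting, or that it arises through period doubling. The proof does identify a mechanism in the unmodified equation. A threshold in the landing speed supplies the stretching. The limit $t\kappa'/\kappa\to-2$, which comes from the sonic tail of the Chapman–Jouguet wave, supplies the folding.

---

[1] H. D. Ng, A. J. Higgins, C. B. Kiyanda, M. I. Radulescu, J. H. S. Lee, K. R. Bates and N. Nikiforakis, Combust. Theory Model. **9**, 159 (2005).

[2] A. K. Henrick, T. D. Aslam and J. M. Powers, J. Comput. Phys. **213**, 311 (2006).

[3] W. Fickett, Am. J. Phys. **47**, 1050 (1979).

[4] A. Majda, SIAM J. Appl. Math. **41**, 70 (1981).

[5] R. R. Rosales and A. Majda, SIAM J. Appl. Math. **43**, 1086 (1983).

[6] M. I. Radulescu and J. Tang, Phys. Rev. Lett. **107**, 164503 (2011).

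[7] A. R. Kasimov, L. M. Faria and R. R. Rosales, Phys. Rev. Lett. **110**, 104104 (2013); arXiv:1202.2989.

[8] L. M. Faria, A. R. Kasimov and R. R. Rosales, SIAM J. Appl. Math. **74**, 547 (2014); arXiv:1309.5080.

[9] D. I. Kabanov and A. R. Kasimov, *A minimal hyperbolic system for unstable shock waves*, arXiv:1807.05403.

[10] P. Clavin and L. He, J. Fluid Mech. **306**, 353 (1996).

[11] S. S.-M. Lau-Chapdelaine and M. I. Radulescu, Phys. Rev. E **104**, 025103 (2021).

[12] M. Krupa and P. Szmolyan, SIAM J. Math. Anal. **33**, 286 (2001).

[13] K. U. Kristiansen, *A stiction oscillator under slowly varying forcing: Uncovering small scale phenomena using blowup*, arXiv:2102.10658.

[14] S. P. Hastings and J. B. McLeod, Amer. Math. Monthly **100**, 563 (1993).

[15] J. Kennedy and J. A. Yorke, Trans. Amer. Math. Soc. **353**, 2513 (2001).

[16] J. Chover, P. Ney and S. Wainger, J. Analyse Math. **26**, 255 (1973).

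[17] *NIST Digital Library of Mathematical Functions*, §§9.7 and 9.9.

[18] P. Walters, *An Introduction to Ergodic Theory* (Springer, 1982), Chap. 8.
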